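# Recursive data-aware XPath and PDL with intersection are decidable over finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Hybrid XPath with Data by union, converse, transitive closure and loop tests. We prove that satisfiability and query containment are ExpTime-complete, both over arbitrary data graphs and over finite ones. With path intersection and nested conjunctive graph patterns, they are 2ExpTime-complete. These logics lack the finite model property. Already without data, the theorem settles finite satisfiability for PDL with loop and PDL with intersection.

## 1. Introduction

Areces, Cassano, Dutto and Fervari [1] give a sequent calculus for entailment in the logic HXPath$_D$. They ask for terminating, optimal proof search and for an extension to transitive closure. Behind these questions lies a basic one: **is entailment decidable for a data-aware language with recursive navigation, over finite databases?**

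With recursion, finiteness matters. The formula
$$[a^*]\big(\langle a\rangle\top\wedge\neg\langle\epsilon=_{\mathsf c}aa^*\rangle\big)$$
is satisfiable, but only in infinite graphs. We solve both the finite and the unrestricted problem, with optimal complexity. The procedure is a game rather than a Gentzen calculus.

### 1.1 The language

As in [1], a *data graph* has a nonempty set of nodes, a binary relation for each edge label $a$, a set of nodes for each letter $p$, a node for each nominal $o$, and an equivalence relation $\approx_{\mathsf c}$ for each attribute $\mathsf c$. The language $\mathcal L$ has formulas and paths
$$\varphi::=\top\mid p\mid o\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathrm{loop}(\alpha)\mid\langle\alpha=_{\mathsf c}\beta\rangle\mid\langle\alpha\neq_{\mathsf c}\beta\rangle,$$
$$\alpha,\beta::=a\mid a^-\mid\mathsf U\mid\varphi?\mid\alpha\beta\mid\alpha\cup\beta\mid\alpha^*\mid\gamma.$$

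Paths denote binary relations as usual, with $a^-$ the converse of $a$ and $\mathsf U$ the total relation. The formula $\mathrm{loop}(\alpha)$ holds at $u$ if $(u,u)\in\alpha$. The formula $\langle\alpha=_{\mathsf c}\beta\rangle$ holds at $u$ if there are $(u,v)\in\alpha$ and $(u,w)\in\beta$ with $v\approx_{\mathsf c}w$. For $\neq_{\mathsf c}$ we require $v\not\approx_{\mathsf c}w$.

A *pattern* $\gamma$ consists of a finite set $V$ of variables, two distinct variables $x,y\in V$, and finitely many *atoms* $\beta(z,z')$, with $z\ne z'$, that form a connected graph on $V$. A *match* is a map $h$ from $V$ to nodes that satisfies every atom. The pattern denotes the set of pairs $(h(x),h(y))$ for matches $h$. Distinctness and connectedness lose no generality, since $\top?$ equates variables and $\mathsf U$ connects them. The intersection $\alpha\cap\beta$ is the pattern $\{\alpha(x,y),\beta(x,y)\}$.

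Let $\mathcal L_0$ be the fragment without patterns. It contains HXPath$_D$, through
$$\epsilon=\top?,\qquad o{:}=\mathsf U\,o?,\qquad\langle\alpha\rangle\varphi=\mathrm{loop}(\alpha\,\varphi?\,\mathsf U),\qquad @_o\varphi=\langle o{:}\rangle\varphi.$$
We write $[\alpha]\varphi$ for $\neg\langle\alpha\rangle\neg\varphi$. Every path $\alpha$ has a converse $\alpha^-$ of linear size: push converse down to edge labels, and swap $x$ and $y$ in a pattern.

### 1.2 Best previous results

**With data.**

- HXPath$_D$, which has no recursion, is axiomatized and decidable [2]. A PSpace tableau procedure is known for the downward hybrid language [3].
- On finite data *trees*, downward XPath is ExpTime-complete [4]. With upward axes it is decidable but not primitive recursive [5].
- On *graphs*, containment for regular XPath without data or path complement is ExpTime-complete, and the case with data comparisons was left open [6]. A variant with stronger, path-level data tests is undecidable [7].

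**Without data, over arbitrary graphs.** Satisfiability is decidable for PDL with loop or intersection [8], also with converse [9]. It is also decidable for the unary negation fragment with regular paths [10] and for PDL with conjunctive patterns [11].

**Without data, over finite graphs.** The proofs just cited use infinite tree-like models, and finite satisfiability remained open even for PDL with converse and loop. The strongest related decidability results I know concern:

- the two-way $\mu$-calculus, which cannot express loops [12];
- unary negation with transitive relations [13];
- one-way conjunctive regular path queries over $\mathcal{ALC}$, and restricted queries over some extensions of $\mathcal{ALC}$ [14].

This account is from memory, without a literature search.

### 1.3 New results

**Theorem 1.** *Over finite data graphs, and also over arbitrary data graphs, satisfiability is ExpTime-complete for $\mathcal L_0$ and 2ExpTime-complete for $\mathcal L$. The same bounds hold for validity, and for containment of node or path queries under a constraint required to hold at every node.*

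**Corollary 2.** *Over finite graphs:*

1. *Satisfiability for PDL with loop, with or without converse, is ExpTime-complete.*
2. *Satisfiability for PDL with intersection and converse is in 2ExpTime.*
3. *Entailment of unions of conjunctive two-way regular path queries by $\mathcal{ALCI}$ or $\mathcal{ALCIO}$ knowledge bases is 2ExpTime-complete.*

Section 8 shows that one further primitive, a step to any node with the same value, makes both versions of satisfiability undecidable.

### 1.4 Method and cited tools

In a finite graph, an automaton can make only boundedly many *irreversible* steps, meaning steps after which it cannot return to its previous configuration. We show that a tree-like description of a model with such a bound can always be folded into a finite model. We also show that a game decides whether such a description exists.

The upper bounds use two published results.

**Fact A** (Herwig–Lascar [15, Theorem 3.3]). *Let $F$ be a finitely generated free group. Consider a finite system of conditions of the forms $\xi\in gH$ and $\xi\in\eta gH$. Here $\xi,\eta$ are unknowns, and each condition has its own $g\in F$ and finitely generated subgroup $H\le F$. If the system has no solution in $F$, then each $H$ can be replaced by a finite-index subgroup $H'\supseteq H$ so that the system still has no solution.*

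**Fact B** (determinization and parity games [16]). *Consider a two-player game on a finite graph of size $A$. Suppose the infinite plays lost by one player are recognized by a nondeterministic Büchi automaton with $s$ states. Whether she wins is decidable in time $(A\cdot2^{s\log s})^{O(s)}$. If she wins, she has a finite-memory winning strategy.*

Several ideas have precedents. Splitting queries along tree decompositions is standard [9, 10]. The connection between reversible parts of automata and finite quotients of free groups comes from Ash, Pin–Reutenauer and Ribes–Zalesskii [17]. Otto used group-based covers to build finite models [18]. Bojańczyk related finite satisfiability to boundedness [12]. Bounding chains in finite-memory objects by an $\omega$-regular condition is a technique from constraint automata [19].

## 2. Removing data and nominals

A *core formula* contains no comparisons, no nominals and no $\mathsf U$.

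**Proposition 3.** *An $\mathcal L$-formula $\varphi$ can be translated in polynomial time into a core formula that is satisfiable exactly when $\varphi$ is, and finitely satisfiable exactly when $\varphi$ is. Formulas without patterns are translated to formulas without patterns.*

*Proof.* **Step 1: name subformulas.** Take a fresh letter $p_\psi$ for each subformula $\psi$. Obtain $\hat\psi$ from $\psi$ by replacing its maximal proper subformulas, including those in tests, by their letters. Replace $\varphi$ by
$$p_\varphi\wedge\bigwedge_\psi[\mathsf U](p_\psi\leftrightarrow\hat\psi).$$
The paths in each $\hat\psi$ now make no reference to data.

**Step 2: remove data.** For each attribute $\mathsf c$, take a fresh edge label $e_{\mathsf c}$ and put
$$\delta_{\mathsf c}=e_{\mathsf c}\cup\bigcup_{\hat\psi=\langle\alpha\neq_{\mathsf c}\beta\rangle}\alpha^-(\neg p_\psi)?\,\beta,\qquad E_{\mathsf c}=(\delta_{\mathsf c}\cup\delta_{\mathsf c}^-)^*.$$
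Replace each $\langle\alpha=_{\mathsf c}\beta\rangle$ by $\mathrm{loop}(\alpha E_{\mathsf c}\beta^-)$. For $\hat\psi=\langle\alpha\ne_{\mathsf c}\beta\rangle$, take fresh edge labels $l_\psi,r_\psi$ and replace $p_\psi\leftrightarrow\hat\psi$ by
$$p_\psi\to\mathrm{loop}(\alpha\,l_\psi^-)\wedge\mathrm{loop}(\beta\,r_\psi^-)\wedge\neg\mathrm{loop}(l_\psi E_{\mathsf c}r_\psi^-).\tag{1}$$

Given a model of the old formula, interpret $e_{\mathsf c}$ as $\approx_{\mathsf c}$. Every other summand of $\delta_{\mathsf c}$ is contained in $\approx_{\mathsf c}$, so $E_{\mathsf c}$ equals $\approx_{\mathsf c}$. At each node satisfying $p_\psi$, choose one pair witnessing the inequality, and point to its members by one $l_\psi$-edge and one $r_\psi$-edge. The new formula then holds.

Conversely, in a model of the new formula, define $\approx_{\mathsf c}$ to be the equivalence relation $E_{\mathsf c}$. Equality comparisons then have the right meaning. Where $p_\psi$ holds, (1) supplies inequivalent endpoints of $\alpha$ and $\beta$. Where it fails, every pair of endpoints lies in $\delta_{\mathsf c}$, so the inequality comparison fails. Neither direction changes the set of nodes.

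**Step 3: remove nominals and $\mathsf U$.** Let $\chi$ be the current formula, and regard its nominals as letters. Put
$$W=\Big(\bigcup_a(a\cup a^-)\Big)^*,\qquad I=\Big(\top?\cup\bigcup_o o?\,W\,o?\Big)^*,$$
where $a$ ranges over the edge labels of $\chi$ and one fresh label. Define
$$p'=\mathrm{loop}(I\,p?\,I),\qquad o'=\mathrm{loop}(I\,o?\,I),\qquad a'=IaI,\qquad(a^-)'=Ia^-I,$$
$$\mathsf U'=W,\qquad(\psi?)'=I\,\psi'?,\qquad(\alpha^*)'=I(\alpha')^*,$$
and let the translation commute with the other constructors. Output $\chi'\wedge\bigwedge_o\mathrm{loop}(W\,o?\,W)$.

A model of $\chi$ satisfies the output once the fresh label is interpreted as the total relation, because $W$ is then total and $I$ is the identity.

Conversely, take a model of the output. Core paths never leave a connected component, so we may assume the model is connected. Then $W$ is total and $I$ is an equivalence relation. Form the quotient by $I$, letting an edge or letter hold of classes if it holds of some representatives. Each nominal holds at exactly one class. By simultaneous induction, $\psi'$ holds at $u$ iff $\psi$ holds at $[u]$, and $(u,v)\in\alpha'$ iff $([u],[v])\in\alpha$. So the quotient satisfies $\chi$, and it is finite if the model is.

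Each of the three steps has polynomial cost. ∎

## 3. Local descriptions

Fix a core formula $\varphi$. Convert each argument of $\mathrm{loop}$, and each path in an atom, into a finite automaton of linear size.

An automaton $\alpha$ has states $Q_\alpha$, an initial state $s_\alpha$ and a final state $f_\alpha$. Each transition carries either a *basic label* ($a$, $a^-$ or $\psi?$) or a pattern whose atoms are again automata. Empty transitions are labelled $\top?$. Different occurrences of automata and patterns are treated as different objects. Let $n$ be the resulting size of $\varphi$.

A *run* is a sequence of pairs (state, node) in which each step follows a transition whose label relates the two nodes. Thus $(u,v)\in\alpha$ iff there is a run from $(s_\alpha,u)$ to $(f_\alpha,v)$. The *depth* of an automaton is its nesting depth of patterns, ignoring the contents of tests.

### 3.1 Configurations

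For a set $B$, we define the set $C_\alpha(B)$ of *configurations* by induction on depth.

Let $\gamma$ be a pattern on a transition of $\alpha$, with variables $V$ and endpoints $x,y$. A *cut* of $\gamma$ over $B$ is a pair $(S,\kappa)$ such that:

- $\emptyset\ne S\subseteq V\setminus\{y\}$;
- $\kappa$ assigns an element of $C_\beta(B)$ to each atom $\beta(z,z')$ that has exactly one variable in $S$.

A cut describes a partial match. The variables in $S$ have been placed, and $\kappa$ records the loose ends of the runs that join them to the other variables. The cut is *main* if $x\in S$, and is a *side cut* otherwise.

The set $C_\alpha(B)$ consists of $Q_\alpha\times B$ and the main cuts of the patterns on transitions of $\alpha$. Let $C(B)$ be the disjoint union of the sets $C_\alpha(B)$ over all automata occurring in $\varphi$. A map $B\to B'$ acts on configurations and cuts by substitution. A reader interested only in $\mathcal L_0$ can ignore cuts throughout.

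For $z\in V$ and $i\in B$, let $\kappa_{z,i}$ send each atom $\beta(z,z')$ to $(s_\beta,i)$ and each atom $\beta(z',z)$ to $(f_\beta,i)$. Define the cuts
$$\mathrm{pt}(z,i)=(\{z\},\kappa_{z,i})\quad(z\ne y),\qquad\mathrm{fin}(i)=(V\setminus\{y\},\kappa_{y,i}).$$

### 3.2 Diagrams

A *diagram* over $B$ consists of:

- edges on $B$, with labels from $\varphi$;
- a set $\lambda(i)$ of subformulas of $\varphi$ for each $i\in B$;
- a relation $\Rightarrow$ on each $C_\alpha(B)$;
- a set of *marked* side cuts over $B$.

The labels $a$ and $a^-$ are evaluated using the edges. The label $\psi?$ holds of $(i,j)$ if $i=j$ and $\psi\in\lambda(i)$.

Cuts $(S_1,\kappa_1),\dots,(S_r,\kappa_r)$ of one pattern *combine into* its cut $(S,\kappa_0)$ if $S$ is the disjoint union of $S_1,\dots,S_r$ and the following holds, with $S_0=V\setminus S$:
$$\kappa_l(A)\Rightarrow\kappa_{l'}(A)\quad\text{for each atom }A=\beta(z,z')\text{ with }z\in S_l,\ z'\in S_{l'},\ l\ne l'.$$
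Here $l$ and $l'$ range over $0,\dots,r$.

A diagram is *closed* if it obeys these rules.

- **(R1)** The relation $\Rightarrow$ is reflexive and transitive.
- **(R2)** If $(q,\ell,q')$ is a transition whose basic label $\ell$ holds of $(i,j)$, then $(q,i)\Rightarrow(q',j)$.
- **(R3)** For each pattern transition $(q,\gamma,q')$ and $i\in B$, we have $(q,i)\Rightarrow\mathrm{pt}(x,i)$ and $\mathrm{fin}(i)\Rightarrow(q',i)$. Each $\mathrm{pt}(z,i)$ with $z\ne x,y$ is marked.
- **(R4)** Suppose $K_1,\dots,K_r$ combine into $K$, and $K_2,\dots,K_r$ are marked. If $K_1$ is marked, then so is $K$. If $K_1$ is main, then $K_1\Rightarrow K$.

For a graph $M$, take its edges and let $\lambda$ record the true subformulas. The rules are Horn conditions, so there is a least closed diagram with these edges and labels. Call it *the diagram of $M$*.

**Lemma 4.** *In the diagram of $M$, if $(s_\alpha,u)\Rightarrow(f_\alpha,v)$, then $(u,v)\in\alpha$.*

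*Proof.* We use induction on depth. Say that $h:S\to M$ *realizes* a cut $(S,\kappa)$ if the cuts $\mathrm{pt}(z,h(z))$, for $z\in S$, combine into it.

By reflexivity, $z\mapsto w$ realizes $\mathrm{pt}(z,w)$. By transitivity, if $h_l$ realizes $K_l$ for each $l$, and the $K_l$ combine into $K$, then $\bigcup_lh_l$ realizes $K$. By minimality of the diagram, every marked cut is therefore realized.

Also by minimality, $\Rightarrow$ is the reflexive transitive closure of the pairs supplied by (R2)–(R4). A chain of such pairs from $(s_\alpha,u)$ to $(f_\alpha,v)$ splits into (R2)-steps and blocks
$$(q,w)\Rightarrow\mathrm{pt}(x,w)\Rightarrow\cdots\Rightarrow\mathrm{fin}(w')\Rightarrow(q',w').$$
Each block belongs to one transition $(q,\gamma,q')$, and its middle steps come from (R4). Hence $\mathrm{fin}(w')$ is realized by some $h$ with $h(x)=w$.

Put $h(y)=w'$. Every atom $\beta(z,z')$ now satisfies $(s_\beta,h(z))\Rightarrow(f_\beta,h(z'))$. By induction, $h$ is a match. So the chain yields a run. ∎

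### 3.3 Mosaics

Let $k\ge3$ be least such that every pattern has fewer than $k$ variables, and write $[k]=\{1,\dots,k\}$. A *mosaic* is a closed diagram over $[k]$, together with a total preorder $\succeq$ on $C([k])$, such that:

- **(M1)** Each $\lambda(i)$ respects $\top$, $\neg$ and $\wedge$ on subformulas of $\varphi$.
- **(M2)** If $\mathrm{loop}(\alpha)$ is a subformula and $(s_\alpha,i)\Rightarrow(f_\alpha,i)$, then $\mathrm{loop}(\alpha)\in\lambda(i)$.
- **(M3)** If $c\Rightarrow d$, then $c\succeq d$. If in addition $d\succeq c$, then $d\Rightarrow c$.

By (M3), every step either strictly decreases the order or can be reversed.

Two mosaics *agree on* $D\subseteq[k]$ if they have the same edges and labels on $D$, the same relations $\Rightarrow$ and $\succeq$ on $C(D)$, and the same marked cuts over $D$.

Let $m$ be $n$ plus the number of configurations and cuts over $[k]$. Without patterns, $m=O(n)$. In general, the number of configurations and cuts belonging to $\alpha$ is at most
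$$k|Q_\alpha|+\sum_\gamma 2^{|V_\gamma|}\prod_{\beta(z,z')\in\gamma}|C_\beta([k])|.$$
By induction this is at most $(2k)^{\|\alpha\|}$, where $\|\alpha\|$ counts states and variables at all depths. Thus $m=2^{O(n\log n)}$. In both cases the mosaics can be listed in time $2^{\mathrm{poly}(m)}$.

## 4. The game

A *task* is a triple $(q,i,j)$ with $q\in Q_\alpha$ for some $\alpha$ and $i,j\in[k]$. It asks for a run from $(q,i)$ to $(f_\alpha,j)$.

A *position* is a pair $(\tau,O)$ of a mosaic and a set of tasks. The *available* tasks are those in $O$, together with $(s_\alpha,i,i)$ whenever $\mathrm{loop}(\alpha)\in\lambda(i)$ in $\tau$.

Builder starts by choosing a position $(\tau,\emptyset)$ with $\varphi\in\lambda(1)$. In each round, Spoiler chooses an available task $(q,i,j)$. The round is a *continuation* if the task lies in $O$, and a *restart* otherwise.

Builder answers with a position $(\tau',O')$ such that $\tau'$ agrees with $\tau$ on $D=\{i,j\}$ and one of the following holds.

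- **(G1)** The state $q$ is final, $i=j$, and $O'=\emptyset$.
- **(G2)** For some transition $(q,\ell,q')$ and index $i'$, the basic label $\ell$ holds of $(i,i')$ in $\tau'$, and $O'=\{(q',i',j)\}$.
- **(G3)** For some transition $(q,\gamma,q')$ and map $h:V\to[k]$ with $h(x)=i$,
$$O'=\{(q',h(y),j)\}\cup\{(s_\beta,h(z),h(z')):\beta(z,z')\in\gamma\}.$$

A player who cannot move loses.

An infinite play gives mosaics $\tau_0,\tau_1,\dots$ and sets $D_r$, where $D_r$ is the set used between $\tau_r$ and $\tau_{r+1}$. A *bad trace* is a sequence $(c_r)_{r\ge r_0}$, with $c_r\in C(D_r)$, such that:

- either $c_r\succeq c_{r+1}$ in $\tau_{r+1}$ for all $r$, or $c_r\preceq c_{r+1}$ in $\tau_{r+1}$ for all $r$;
- infinitely many of these comparisons are strict.

We use two winning conditions for Builder on infinite plays.

- **(W1)** There are infinitely many restarts.
- **(W2)** There is no bad trace.

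**Theorem 5.** *The formula $\varphi$ is satisfiable iff Builder wins with condition (W1). It is finitely satisfiable iff she wins with the conjunction of (W1) and (W2).*

*Proof of the forward implications.* Let $M$ satisfy $\varphi$, and take its diagram. Linearly extend the partial order that $\Rightarrow$ induces on its equivalence classes. This gives a total preorder on $C(M)$ satisfying (M3).

For any map $\mu:[k]\to M$, pull back the edges, labels, marks and both relations along $\mu$. Pullback preserves (R1)–(R4), (M1) and (M3), and Lemma 4 gives (M2). So the result is a mosaic $\tau_\mu$.

Builder plays mosaics $\tau_\mu$, starting with $\mu(1)$ satisfying $\varphi$. She maintains two properties for every available task $(q,i,j)$:

- the requested run from $(q,\mu(i))$ to $(f_\alpha,\mu(j))$ exists in $M$;
- $\mu(i)=\mu(j)$ only if $i=j$.

Both are automatic for tasks coming from loop formulas.

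Given a task, she takes a shortest such run. If it is empty, she uses (G1). Otherwise she takes its first transition, together with a match if the label is a pattern. Including $\mu(j)$, at most $k$ nodes are involved. She gives each one a single index, keeping the indices $i$ and $j$, and fills the unused indices arbitrarily. This is a legal answer of type (G2) or (G3), and it preserves both properties.

Measure a task by the pair (depth of its automaton, length of its shortest run). Every task in $O'$ is lexicographically smaller than the chosen task. So continuations cannot go on forever, and (W1) holds.

Successive maps $\mu$ agree on $D_r$. A bad trace would therefore give a monotone sequence in $C(M)$ with infinitely many strict steps. If $M$ is finite, so is $C(M)$, and (W2) follows. ∎

The failure of (W1) or (W2) is recognized by a Büchi automaton with $O(m)$ states. It guesses either a point after which there are no restarts, or the direction and configurations of a bad trace. The arena has size $2^{\mathrm{poly}(m)}$. By Fact B, **both games can be solved in time $2^{\mathrm{poly}(m)}$**.

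A finite-memory winning strategy gives a finite *strategy graph* $G$. Each vertex $b$ carries a position $(\tau_b,O_b)$ and is reachable from a root, which carries Builder's initial choice. For each task $(q,i,j)$ available at $b$, there is one outgoing edge $e$. It leads to Builder's answer and carries the set $D_e=\{i,j\}$. Every infinite path from the root satisfies the winning condition.

Sections 5 and 6 turn such graphs into models.

## 5. Bounded ranks

A *mosaic forest* is a forest with a mosaic at each node and a set $D\subseteq[k]$ on each edge, such that the mosaics at the ends of the edge agree on $D$.

Let $\rhd$ be $\Rightarrow$ or $\succeq$. A *$\rhd$-path* is a finite sequence of pairs (node, configuration), with steps of two kinds:

- a *local step* from $(t,c)$ to $(t,d)$, where $c\rhd d$ at $t$;
- a *transport step* from $(t,c)$ to $(t',c)$, across an edge in either direction, where $c\in C(D)$ for that edge.

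A local $\succeq$-step is *strict* if $c\succ d$.

**Lemma 6 (straightening).** *Every $\rhd$-path can be replaced by one with the same endpoints that follows a simple path of the forest and makes one local step at each node. If a $\succeq$-path has a strict step, so does its replacement.*

*Proof.* Consecutive local steps merge by transitivity, and missing ones are supplied by reflexivity. A walk in a forest that is not simple crosses some edge and immediately crosses back. The local step between these crossings joins two configurations in $C(D)$. By agreement, it can be made without crossing the edge. Repeat until the walk is simple. Each operation preserves the presence of a strict step. ∎

A strategy graph is *ranked* if there are maps $\rho_b:C([k])\to\mathbb N$ such that:

- $\rho_b(c)\ge\rho_b(d)$ iff $c\succeq d$ in $\tau_b$;
- $\rho_b$ and $\rho_{b'}$ agree on $C(D_e)$ for every edge $e:b\to b'$.

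**Lemma 7.** *If there is a finite strategy graph satisfying (W1) and (W2), then there is a finite ranked one satisfying (W1).*

*Proof.* Unfold the given graph $G$ from its root into a mosaic tree $T$. Let $\Delta$ bound its out-degree. We first bound the number of strict steps on an arbitrary $\succeq$-path $P$ in $T$.

Let $X$ be the set of nodes at which $P$ makes a strict step, and assume $X\ne\emptyset$. By Lemma 6, the configurations that $P$ visits at any one node are weakly decreasing. Hence $P$ has at most $m|X|$ strict steps.

*Choosing a branch.* Start at the root, and repeatedly move to a child whose subtree contains the most elements of $X$. Stop when no element of $X$ lies strictly below. Project each node of $T$ to its nearest node on this branch, and let $r$ be the number of distinct projections of elements of $X$.

The number of elements of $X$ in the current subtree ends at $1$. It drops only on leaving one of these $r$ nodes, and then by a factor of at most $\Delta+1$. Therefore $|X|\le(\Delta+1)^r$.

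*Extracting a monotone path.* Choose one strict step for each of the $r$ projections. By the Erdős–Szekeres theorem, there are $s\ge\sqrt r$ of these steps whose projections $t_1,\dots,t_s$, in order of occurrence on $P$, move monotonically along the branch.

For $1<l<s$, take the maximal subpath of $P$ around the $l$-th step that stays among nodes projecting to $t_l$. It begins and ends at $t_l$, so it straightens to one strict local step there. Straighten also the portions between these subpaths. The result moves monotonically along the branch and has strict steps at $s-2$ distinct nodes.

*Pumping.* Read this path away from the root, reversing it if necessary. Its comparisons are then all $\succeq$ or all $\preceq$. At each of the $s-2$ nodes except the topmost, record the underlying vertex of $G$ and the configuration with which the path enters.

If $s-3>m|G|$, two records coincide. Repeating the segment between them forever gives a play in $G$ with a bad trace, contrary to (W2). Hence $s\le m|G|+3$. This bounds $r$, then $|X|$, and then the number of strict steps, independently of $P$.

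*Ranking and folding.* Let $\rho_t(c)$ be the largest number of strict steps on a $\succeq$-path from $(t,c)$. Then $c\succeq d$ implies $\rho_t(c)\ge\rho_t(d)$, and $c\succ d$ implies $\rho_t(c)>\rho_t(d)$. Since $\succeq$ is total, the first ranking condition holds on $T$. Transport steps are reversible, so the second holds too.

The ranks are bounded, so only finitely many pairs (vertex of $G$ underlying $t$, $\rho_t$) occur. Take these pairs as vertices. For each, choose a representative $t$ and copy its outgoing edges, directing them to the pairs of its children. Keep the part reachable from the pair of the root. This is a finite ranked strategy graph. Its plays are plays of $G$, so it satisfies (W1). ∎

## 6. Building models

Let $G$ be a finite strategy graph satisfying (W1), and let $F$ be the free group on its edges.

Define $\widetilde G$ to have nodes $(g,b)$, for $g\in F$ and $b$ a vertex of $G$. The node $(g,b)$ carries $\tau_b$. Each edge $e:b\to b'$ gives edges from $(g,b)$ to $(ge,b')$, carrying $D_e$. A non-backtracking walk spells a reduced word, so $\widetilde G$ is a mosaic forest. The group $F$ acts on it by left multiplication.

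A *slot* is a pair $u=(t,i)$, with $t$ a node of $\widetilde G$ and $i\in[k]$. It has the label $\lambda(u)$ given by the mosaic at $t$. We abbreviate $(t,(q,i))$ to $(q,u)$, and write $\leadsto$ for the existence of a $\Rightarrow$-path. Define
$$u\,R_\alpha\,v\iff(s_\alpha,u)\leadsto(f_\alpha,v).$$
Both $\leadsto$ and $R_\alpha$ are invariant under $F$.

### 6.1 Loops and patterns in the forest

**Lemma 8.**

*(a) If $\mathrm{loop}(\alpha)$ is a subformula and $uR_\alpha u$, then $\mathrm{loop}(\alpha)\in\lambda(u)$.*

*(b) Let $(q,\gamma,q')$ be a pattern transition. If slots $(u_z)_{z\in V}$ satisfy $u_zR_\beta u_{z'}$ for every atom $\beta(z,z')$, then $(q,u_x)\leadsto(q',u_y)$.*

*Proof.* Part (a) follows from Lemma 6 and (M2).

For (b), write $u_z=(t_z,i_z)$, and fix a straightened path for each atom. Since $\gamma$ is connected, all the $t_z$ lie in one tree. Root it at $t_y$. Let $S_t$ be the set of variables $z\ne y$ such that $t_z$ lies in the subtree of $t$. We consider only the finitely many nodes with $S_t\ne\emptyset$.

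Suppose $t$ is not the root. If an atom $A$ has exactly one variable in $S_t$, its path crosses the edge above $t$ exactly once. Let $\kappa_t(A)$ be the configuration transported there. Then $K_t=(S_t,\kappa_t)$ is a cut over the set $D$ of that edge. At the root, put $K_{t_y}=\mathrm{fin}(i_y)$.

In the mosaic at $t$, the cuts $K_{t'}$ of the children, together with the cuts $\mathrm{pt}(z,i_z)$ for $z\neq y$ with $t_z=t$, combine into $K_t$. Indeed, if the variables of an atom lie in different parts, its path visits $t$. Its local step there is exactly the required instance of $\Rightarrow$.

Induction from the leaves, using (R3) and (R4), now gives:

- if $x\notin S_t$, then $K_t$ is marked at $t$;
- if $x\in S_t$, then $(t_x,\mathrm{pt}(x,i_x))\leadsto(t,K_t)$.

In passing from a child to its parent, marks are preserved by agreement, and main cuts move by a transport step. At the root we obtain $(t_x,\mathrm{pt}(x,i_x))\leadsto(t_y,\mathrm{fin}(i_y))$. Rule (R3) finishes the proof. ∎

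### 6.2 Quotients contain all required loops

For a normal subgroup $N$ of $F$, define a graph $M_N$. Its nodes are the classes $[u]$ of slots under the equivalence relation generated by:

- $(t,i)\sim(t',i)$, when an edge joining $t$ and $t'$ carries a set containing $i$;
- $u\sim\nu u$, for $\nu\in N$.

Every edge $a(i,j)$ in the mosaic at $t$ gives an $a$-edge from $[t,i]$ to $[t,j]$. Equivalent slots have the same label $\lambda$, and we interpret letters according to it. If $N$ has finite index, then $M_N$ is finite.

Let $\alpha^N$ be the relation defined by $\alpha$ in $M_N$ when all tests, including those inside patterns, are read from $\lambda$. If $N'\le N$, the natural map $M_{N'}\to M_N$ preserves edges and labels. It therefore maps $\alpha^{N'}$ into $\alpha^N$.

**Lemma 9.** *For every $N$, if $\mathrm{loop}(\alpha)\in\lambda(u)$, then $([u],[u])\in\alpha^N$.*

*Proof.* We show that, for every task $(q,i,j)$ available at $b$ and every node $t=(g,b)$, the requested run exists from $[t,i]$ to $[t,j]$.

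Say that this task at $b$ depends on the tasks in $O_{b'}$ at $b'$, where $e:b\to b'$ is its edge. By (W1), dependence is well-founded, so we may use induction on it.

Put $t'=(ge,b')$. Since $D_e=\{i,j\}$, we have $[t,i]=[t',i]$ and $[t,j]=[t',j]$. In case (G1), the empty run works. In case (G2), prefix the chosen transition to the run given by induction. In case (G3), induction shows that $z\mapsto[t',h(z)]$ is a match, and it also supplies the rest of the run. ∎

### 6.3 Some finite quotient contains no forbidden loop

Write $N\trianglelefteq_fF$ to mean that $N$ is normal and has finite index.

**Lemma 10.** *Suppose $G$ is ranked. For all $\alpha,b,b',i,j$, the set*
$$X=\{g\in F:((1,b),i)\ R_\alpha\ ((g,b'),j)\}$$
*is a finite union of products $g_1H_1\cdots g_rH_r$, where $g_l\in F$ and each $H_l$ is a finitely generated subgroup.*

*Proof.* Form a finite directed graph on the pairs (vertex of $G$, element of $C_\alpha([k])$). Its arcs are the local $\Rightarrow$-steps, labelled $1$, and the transport steps along edges $e$ of $G$, labelled $e$ or $e^{-1}$ according to direction. Then $X$ is the set of products of labels along paths from $(b,(s_\alpha,i))$ to $(b',(f_\alpha,j))$.

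No arc increases rank. Every rank-preserving arc has a reverse arc with inverse label. For local steps, this is (M3).

Consequently, the labels of rank-preserving closed paths at a vertex $w$ form a subgroup $H_w$. It is finitely generated, being a homomorphic image of the fundamental group of a finite graph. The labels of rank-preserving paths from $w'$ to $w$ form either the empty set or a coset $gH_w$.

A path has boundedly many rank-decreasing arcs, and each is labelled $1$. There are finitely many possible sequences of these arcs. Each sequence contributes either the empty set or one product of cosets. ∎

A *constraint system* is a finite set of expressions $zR_\alpha z'$ in slot variables, where $z=z'$ is allowed. Slots $(u_z)$ *solve it modulo $N$* if, for each constraint, $u_z\,R_\alpha\,\nu u_{z'}$ for some $\nu\in N$. The element $\nu$ may depend on the constraint. An *exact* solution is a solution modulo $\{1\}$.

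**Lemma 11 (lifting).** *Suppose $G$ is ranked. For every constraint system and every $N\trianglelefteq_fF$, there is $N'\trianglelefteq_fF$ with $N'\le N$ such that every solution $(u_z)$ modulo $N'$ yields an exact solution $(u'_z)$ with $u'_z\in Nu_z$ for all $z$.*

*Proof.* There are finitely many ways to assign an $N$-orbit of slots to each variable. Fix an assignment that contains no exact solution. It suffices to find $N'$ for which this assignment contains no solution modulo $N'$, since we can then intersect the finitely many resulting subgroups.

The slots in the orbit assigned to $z$ have the form $((\xi_z,b_z),i_z)$, with $b_z,i_z$ fixed and
$$\xi_z\in g_zN.$$
The subgroup $N$ is finitely generated, because it has finite index in $F$. By invariance, each constraint says $\xi_z^{-1}\xi_{z'}\in X$ for a set $X$ as in Lemma 10.

Choose one product $g_1H_1\cdots g_rH_r$ from each such union. With new intermediate unknowns, membership in that product becomes
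$$\eta_l\in\eta_{l-1}g_lH_l\quad(1\le l\le r),$$
where $\eta_0$ is $\xi_z$ and $\eta_r$ is $\xi_{z'}$. Each of the finitely many choices thus gives an unsolvable system of the form in Fact A. Enlarge its subgroups to finite-index subgroups $H_l'$, keeping it unsolvable.

Let $N'\trianglelefteq_fF$ be contained in $N$ and in all the enlarged subgroups. A solution modulo $N'$ satisfies $\xi_z^{-1}\xi_{z'}\in XN'$ for every constraint, by normality. But
$$g_1H_1\cdots g_rH_rN'\subseteq g_1H'_1\cdots g_rH'_r.$$
A solution modulo $N'$ in the fixed orbits would therefore solve one of the enlarged systems, which is impossible. ∎

For normal subgroups $N'\le N$, call $N'$ *good for $(\alpha,N)$* if, for all slots $u,v$,
$$([u],[v])\in\alpha^{N'}\quad\text{implies}\quad u\,R_\alpha\,\nu v\text{ for some }\nu\in N.$$
By the remark before Lemma 9, goodness passes to smaller normal subgroups $N'$.

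**Lemma 12.**

*(a) If $G$ is ranked, then for every $\alpha$ and $N\trianglelefteq_fF$, some $N'\trianglelefteq_fF$ is good for $(\alpha,N)$.*

*(b) Whether or not $G$ is ranked, $\{1\}$ is good for $(\alpha,\{1\})$.*

*Proof.* (a) We use induction on the depth of $\alpha$, for all $N$ simultaneously.

The atoms of each pattern $\gamma$ on a transition of $\alpha$ form a constraint system. Apply Lemma 11 to this system and $N$, obtaining $N_\gamma$. For each atom $\beta(z,z')$ of $\gamma$, induction gives a finite-index normal subgroup good for $(\beta,N_\gamma)$. Let $N'$ be the intersection of $N$ and all these subgroups.

Write $(q,u)\leadsto_N(q',v)$ if $(q,u)\leadsto(q',\nu v)$ for some $\nu\in N$. This relation is transitive by invariance. If $[u]=[v]$ in $M_{N'}$, then $(q,u)\leadsto_N(q,v)$, because each generating identification is a transport step or a translation by an element of $N$.

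It therefore suffices to show that every step of a run of $\alpha$ in $M_{N'}$ gives an instance of $\leadsto_N$ between some representatives of its two nodes.

A step with a basic label is witnessed in a single mosaic, so (R2) applies.

For a step along $(q,\gamma,q')$, choose slots $u_z$ representing a match. By the choice of $N'$, they solve the constraints of $\gamma$ modulo $N_\gamma$. Lemma 11 gives an exact solution $(\nu_zu_z)$ with all $\nu_z\in N$. Lemma 8(b) gives $(q,\nu_xu_x)\leadsto(q',\nu_yu_y)$. Translating by $\nu_x^{-1}$ yields $(q,u_x)\leadsto_N(q',u_y)$.

(b) Repeat the induction with every subgroup equal to $\{1\}$. All solutions are then exact already, so Lemma 11 is not needed. ∎

### 6.4 Completing the proof of Theorem 5

Suppose Builder wins with (W1) and (W2). By Lemma 7, we may take $G$ ranked.

For each subformula $\mathrm{loop}(\alpha)$, apply Lemma 11 to the single constraint $zR_\alpha z$ and the subgroup $F$, obtaining $N_\alpha$. By Lemma 12(a) and intersection, choose $N\trianglelefteq_fF$ that is good for all the pairs $(\alpha,N_\alpha)$.

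Suppose $([u],[u])\in\alpha^N$. Then $u$ solves $zR_\alpha z$ modulo $N_\alpha$. So some translate $gu$ solves it exactly, and by invariance $uR_\alpha u$. Lemma 8(a) gives $\mathrm{loop}(\alpha)\in\lambda(u)$. Together with Lemma 9, this proves
$$\mathrm{loop}(\alpha)\in\lambda(u)\iff([u],[u])\in\alpha^N.\tag{2}$$

By induction on subformulas, $\lambda$ coincides with truth in $M_N$. Letters are correct by definition, and Boolean cases follow from (M1). For $\mathrm{loop}(\alpha)$, the tests in $\alpha$ are proper subformulas, so $\alpha^N$ is the true meaning of $\alpha$ and (2) applies. The root mosaic has $\varphi\in\lambda(1)$. Hence the finite graph $M_N$ satisfies $\varphi$.

If Builder wins with (W1) alone, take $N=\{1\}$. Lemmas 8(a), 9 and 12(b) again give (2). So $M_{\{1\}}$ is a possibly infinite model of $\varphi$. ∎

## 7. Proofs of the main results

**Upper bounds.** Apply Proposition 3 and solve the appropriate game of Theorem 5, in time $2^{\mathrm{poly}(m)}$. For $\mathcal L_0$ we have $m=O(n)$, giving ExpTime. For $\mathcal L$ we have $m=2^{O(n\log n)}$, giving 2ExpTime.

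**Validity and containment.** Validity is dual to satisfiability. Under a constraint $\theta$, containment of a node query $\varphi$ in $\psi$ fails iff $[\mathsf U]\theta\wedge\varphi\wedge\neg\psi$ is satisfiable. Containment of a path $\alpha$ in $\beta$ fails iff
$$[\mathsf U]\theta\wedge\langle\alpha\rangle p\wedge\neg\langle\beta\rangle p$$
is satisfiable, where $p$ is fresh. Conversely, $\varphi$ is unsatisfiable iff it is contained in $\neg\top$, or equivalently iff $\varphi?$ is contained in $(\neg\top)?$. These reductions work over both classes of graphs.

**Lower bound for $\mathcal L_0$.** The language contains PDL, which is ExpTime-hard and has the finite model property [20].

**Lower bound for $\mathcal L$.** Non-entailment of a query by an $\mathcal{ALCIO}$ knowledge base translates polynomially into satisfiability. Take the conjunction of:

- $[\mathsf U](C\to D)$ for each concept inclusion;
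- $@_oC$ or $@_o\langle a\rangle o'$ for each assertion;
- $\neg\langle\mathsf U\gamma\rangle\top$ for each conjunctive two-way regular path query in the union, written as a pattern $\gamma$.

Entailment of ordinary conjunctive queries in $\mathcal{ALCI}$ is 2ExpTime-hard [21] and coincides with finite entailment [22]. This gives both lower bounds and completes the proof of Theorem 1.

For Corollary 2, PDL with loop and converse lies between PDL and $\mathcal L_0$, and PDL with intersection and converse is contained in $\mathcal L$. Item 3 follows from the translation and lower bound just given. ∎

## 8. A limit to further extension

Step 2 of Proposition 3 uses the fact that compared paths depend on data only through node tests. This restriction cannot simply be dropped.

**Proposition 13.** *If $\approx_{\mathsf c}$ is allowed as a path in $\mathcal L_0$, then satisfiability and finite satisfiability are both undecidable.*

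*Proof.* Use one attribute and two edge labels $h,v$. Given a finite set of Wang tiles, require at every node
$$\langle h\rangle\top\wedge\langle v\rangle\top\wedge\neg\langle({\approx}\,h)\ne({\approx}\,h)\rangle\wedge\neg\langle({\approx}\,v)\ne({\approx}\,v)\rangle\wedge\neg\langle hv\ne vh\rangle.$$
Then $h$ and $v$ induce commuting total functions on the data classes. Require also that each node carries exactly one tile, that tiles are constant on data classes, and that tiles match along $h$ and $v$.

Given a model and a data class $d$, place the tile of $h^rv^s(d)$ at $(r,s)$. This tiles $\mathbb N^2$. If the model is finite, the powers of both functions are eventually periodic, so we obtain a tiling of a torus. Conversely, a tiled quadrant or torus is a model, with $\approx$ the identity. Both tiling problems are undecidable [23]. ∎
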